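\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\LB}{\overline{\Lambda}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Infinite Color Urns with Arbitrary Increments]{Infinite Color P\'olya Urns with Arbitrary Increments: Strong Laws and an Entropy Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work we study the P\'olya urn with colors in $\Z^d$ whose replacement matrix is the transition matrix of a random walk, with no restriction on the tails of the increments. We show that the random configuration is always almost surely asymptotic to the expected configuration, uniformly over boxes and half-spaces. Thus every limit theorem for the selected color holds almost surely for the urn itself. Our main result decides when the same is true in total variation: this happens almost surely if and only if it happens in probability, and if and only if the walk at time $k$ is concentrated on $e^{o(k)}$ sites. For regular increments the criterion is $y\,\P(\log|X_1|>y)\to0$. Assuming only a finite variance, we deduce an almost sure local limit theorem and the exact almost sure rate of convergence in total variation.
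\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Bandyopadhyay and Thacker \cite{BT} introduced an urn scheme with colors indexed by $\Z^d$, in which a selected color is reinforced by the law of one step of a random walk started from it. For bounded increments they proved that the proportions of the colors, centered at order $\log n$ and scaled by $\sqrt{\log n}$, converge in probability to a Gaussian law. They also proved local limit theorems for the \emph{expected} proportions.

The first result has been improved several times. General color spaces were treated in \cite{BT22,MM}. Almost sure convergence was obtained by Mailler and Marckert \cite{MM} under an exponential moment and by Janson \cite{Ja} under a second moment. Answering a question of Janson, Blanc-Renaudie \cite{BR} extended it to walks which, scaled by a power of time, converge to a stable law. On the scale of single colors, Kabluchko, Marynych and Sulzbach \cite{KMS} proved almost sure local limit theorems and Edgeworth expansions for the closely related one-split branching random walks on $\Z$, under exponential moments. In another direction, Brieussel, Kaiser, Kl\"otzer and Sava-Huss \cite{BKKS} found the asymptotic entropy of the empirical distribution of a branching random walk on a group, for increments of finite entropy.

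The limit theorems above say that the random configuration resembles its expectation, and each of them restricts the increments. We ask which restrictions are really needed. For weak convergence we show that none is. For the color by color comparison given by total variation there is an obstruction, and we identify it exactly. It is weaker than finiteness of the entropy, so the Shannon theorem for random walks \cite{KV} is not available in the proof.

\subsection{Model}
Let $X_1,X_2,\ldots$ be i.i.d.\ on $\Z^d$ with mass function $p$, and let $S_k:=X_1+\cdots+X_k$. Let $U_0$ be any probability measure on $\Z^d$. Given the past, the color $Z_n$ is selected according to $\Lambda_n:=U_n/(n+1)$, and
\[
U_{n+1}:=U_n+\delta_{Z_n}*p .
\]
We call $\Lambda_n$ the \emph{random configuration}. The \emph{expected configuration} $\LB_n:=\E\Lambda_n$ is the law of $Z_n$.

We assume that the support of $p$ generates the group $\Z^d$. If $U_0$ is carried by one coset of the subgroup generated by the support, this only relabels the colors. Otherwise the masses of the cosets form a classical P\'olya urn and have a random limit.

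\subsection{Notations}
\begin{itemize}
\item $\Pi$ is a rate one Poisson process independent of the $X_i$. We put $S(t):=S_{\Pi(t)}$ and write $P_t$ for its law. Also $\ell_n:=\log(n+1)$.
\item Vectors are rows and $|\cdot|$ is the Euclidean norm. When they exist, $\mu:=\E X_1$ and $\varSigma:=\E[X_1^TX_1]$, and $g_t$ is the density of $N_d(t\mu,t\varSigma)$.
\item For a signed measure $\nu$, $\|\nu\|$ is the total variation norm $\sum_v|\nu(v)|$. The $\ell^2$ and supremum norms are $\|\nu\|_2$ and $\|\nu\|_\infty$.
\item $\C$ is a translation invariant class of sets of finite Vapnik--Chervonenkis (VC) dimension, for example all boxes, all half-spaces or all balls. We put $\|\nu\|_\C:=\sup_{A\in\C}|\nu(A)|$.
\item $C$ and $c$ denote positive constants which may change from line to line.
\end{itemize}
Convolution with a probability measure does not increase any of these norms. If $\alpha\le\beta$ are non-zero finite measures, then
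\begin{equation}\label{mono}
\Big\|\frac{\alpha}{\|\alpha\|}-\frac{\beta}{\|\beta\|}\Big\|\le2\Big(1-\frac{\|\alpha\|}{\|\beta\|}\Big).
\end{equation}

\subsection{Outline}
Section \ref{S:main} contains the statements. The tools are developed in Section \ref{S:aux} and the proofs are given in Section \ref{S:proofs}. Section \ref{S:other} treats colors in a countable abelian group and in $\R^d$. An elementary lemma on the entropy condition is left to the appendix.

\section{Main Results}\label{S:main}

\subsection{Weak Convergence of the Random Configuration}
Our first theorem has no hypothesis on the increments.

\begin{theorem}\label{T:weak}
For every $p$ and $U_0$, we have $\|\Lambda_n-\LB_n\|_\C\to0$ almost surely.
\end{theorem}

\begin{cor}\label{C:weak}
Let $T_n$ be affine maps of $\R^d$ and let $\nu$ be a probability measure. Then $\Lambda_n\circ T_n^{-1}\Rightarrow\nu$ almost surely if and only if $T_n(Z_n)\Rightarrow\nu$.
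\end{cor}

By Lemma \ref{L:mean} below, $\|\LB_n-P_{\ell_n}\|\to0$. So the last condition is just a limit theorem for the walk $S(t)$. The Gaussian and stable limits of \cite{BT,MM,Ja,BR} are instances, and so are limits with arbitrary centerings and matrix scalings. Theorem \ref{T:weak} also allows non-linear scalings. For example, if $d=1$, $X_1\ge1$ and $\P(\log X_1>y)\sim1/y$, then the largest increment dominates $S(t)$, and $\Lambda_n((-\infty,n^y])\to e^{-1/y}$ almost surely for each $y>0$.

\subsection{Convergence of the Random Configuration in Total Variation}
Consider the condition
\begin{equation}\label{E}\tag{E}
\frac1k\log p^{*k}(S_k)\longrightarrow0\quad\text{in probability.}
\end{equation}
Equivalently (Lemma \ref{L:thin}), there are sets $A_k$ with $\#A_k=e^{o(k)}$ and $\P(S_k\in A_k)\to1$. The following is our main result.

\begin{theorem}\label{T:tv}
For every $p$ and $U_0$ the following are equivalent.
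\begin{enumerate}
\item[(i)] $\|\Lambda_n-\LB_n\|\to0$ almost surely.
\item[(ii)] $\|\Lambda_n-\LB_n\|\to0$ in probability.
\item[(iii)] Condition \eqref{E} holds.
\end{enumerate}
\end{theorem}

\begin{cor}\label{C:tails}
These statements hold if $p$ has finite entropy, and also if
\begin{equation}\label{tail}
y\,\P(\log|X_1|>y)\longrightarrow0\quad\text{as }y\to\infty.
\end{equation}
If $p(v)=O(|v|^{-\gamma})$ for some $\gamma>0$, they are equivalent to \eqref{tail}.
\end{cor}

For instance, if $p(v)\asymp|v|^{-d}(\log|v|)^{-\beta}$ for large $|v|$, with $\beta>1$, then there is convergence in total variation exactly when $\beta>2$. If $p(v)\asymp|v|^{-d}(\log|v|)^{-2}(\log\log|v|)^{-1}$, there is convergence although the entropy is infinite.

\subsection{Local Limit Theorems for the Random Configuration}

\begin{theorem}\label{T:llt}
If $\E|X_1|^\gamma<\infty$ for some $\gamma>0$, then almost surely
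\[
\|\Lambda_n-P_{\ell_n}\|_\infty=o\big(\|P_{\ell_n}\|_\infty\big).
\]
The same holds for $\LB_n$.
\end{theorem}

\begin{cor}\label{C:llt}
If $\E|X_1|^2<\infty$, then almost surely
\[
(\log n)^{d/2}\sup_{v\in\Z^d}|\Lambda_n(v)-g_{\log n}(v)|\to0
\quad\text{and}\quad
\sum_{v\in\Z^d}|\Lambda_n(v)-g_{\log n}(v)|\to0 .
\]
The same holds for $\LB_n$.
\end{cor}

No aperiodicity is assumed. In particular the hypothesis $p(0)>0$ can be dropped from the local limit theorems for $\LB_n$, as conjectured in the preprint version of \cite{BT}. That is the easy part of the corollary; the substance is the statement for $\Lambda_n$.

A finite variance also determines the exact rate in Theorem \ref{T:tv}.

\begin{theorem}\label{T:rate}
Suppose that $p$ and $U_0$ have finite second moments. Then $\Xi_n:=\sum_vv\,(\Lambda_n(v)-\LB_n(v))$ converges almost surely to a random vector $\Xi$ with $\E|\Xi|^2>0$, and
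\[
\sqrt{\log n}\;\|\Lambda_n-\LB_n\|\longrightarrow\sqrt{2/\pi}\;\big|\Xi\,\varSigma^{-1/2}\big|\quad\text{almost surely.}
\]
\end{theorem}

A random shift of this kind is known for branching random walks under stronger assumptions; see \cite{Ch,KMS}.

\medskip\noindent{\bf Remark:} Theorems \ref{T:weak} and \ref{T:tv} have no hypothesis left to remove. We have not determined the optimal hypothesis in Theorem \ref{T:llt}.

\subsection{Sketch of the Main Tools}
We use the representation of $Z_n$ as a slowed down walk from \cite{BT} and, as in \cite{Ja}, an embedding in a branching random walk on the Yule tree. Theorem \ref{T:weak} follows by summing errors over short time intervals. This scheme is due to Blanc-Renaudie \cite{BR}; we run it in a norm in which the errors are summable for every $p$.

For Theorem \ref{T:tv}, the relevant quantity is the information that the position at time $r$ carries about the position at time $t$. Our main tool, Lemma \ref{L:bridge}, shows that under \eqref{E} it stays below $r/2$ on all large scales $r$ simultaneously, with high probability. Its proof is a covering argument in the spirit of Ornstein and Weiss \cite{OW}. We then discard the lines of descent that violate this bound and compute a second moment. Such truncations are standard, and a related one, the entropic tube, is used in \cite{BKKS}. To reach almost sure convergence we split the population at an early time, as Asmussen and Kaplan \cite{AK} did. For the converse, we show that convergence forces a linear bound on the same information, and we improve this bound to \eqref{E} by a discrete form of Riesz's rising sun argument.

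\section{Auxiliary Results}\label{S:aux}

\subsection{The Slowed Down Walk}

\begin{lem}\label{L:smooth}
For $t>0$, $r\ge0$ and $p(x)>0$,
\begin{equation}\label{smooth}
\|\delta_x*P_t-P_t\|\le(t\,p(x))^{-1/2},\qquad\|P_{t+r}-P_t\|\le r\,t^{-1/2}.
\end{equation}
Moreover, for every probability measure $\nu$ on $\Z^d$ and every $r\in\R$,
\begin{equation}\label{forget}
\|\nu*P_{t+r}-P_t\|\longrightarrow0\quad\text{as }t\to\infty.
\end{equation}
\end{lem}

\begin{proof}
If $N$ is Poisson with mean $\lambda$, the laws of $N$ and $N+1$ are at distance $\E|N/\lambda-1|\le\lambda^{-1/2}$. Applied to the number of steps equal to $x$, this gives the first bound. Applied to $\Pi(t)$, it gives $\|p*P_t-P_t\|\le t^{-1/2}$, and the second bound follows from $\frac{d}{dt}P_t=p*P_t-P_t$. The map $x\mapsto\|\delta_x*P_t-P_t\|$ is even and subadditive, so it is $O(t^{-1/2})$ at every $x\in\Z^d$. Dominated convergence now gives \eqref{forget}.
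\end{proof}

Let $I_j$ be independent Bernoulli variables with means $1/(j+1)$, independent of the $X_j$. Let $Q_{m,n}$ be the law of $\sum_{j=m+1}^nI_jX_j$. The first assertion below is the representation of \cite{BT}.

\begin{lem}\label{L:mean}
For $1\le m\le n$ we have $\LB_n=\LB_m*Q_{m,n}$, and
\begin{equation}\label{Q}
\E\|\Lambda_n-\Lambda_m*Q_{m,n}\|_2^2\le\frac1m,\qquad\|Q_{m,n}-P_{\ell_n-\ell_m}\|\le\frac1m .
\end{equation}
Consequently $\|\LB_n-P_{\ell_n}\|\to0$.
\end{lem}

\begin{proof}
The recursion for the urn reads
\begin{equation}\label{rec}
\Lambda_k=\Lambda_{k-1}*Q_{k-1,k}+\frac1{k+1}(\delta_{Z_{k-1}}-\Lambda_{k-1})*p .
\end{equation}
So $\Lambda_n-\Lambda_m*Q_{m,n}$ is a sum over $m<k\le n$ of martingale differences in $\ell^2$, with second moments at most $(k+1)^{-2}$. This proves the first two claims.

Next, realize $I_j$ as the indicator that $\Pi$ jumps in $(\ell_{j-1},\ell_j]$. The probability that it jumps twice in one of these intervals with $j>m$ is at most $\sum_{j>m}1/(2j^2)\le1/(2m)$. This gives the third claim. For the last, apply \eqref{forget} to $\nu=\LB_m$ and then let $m\to\infty$.
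\end{proof}

\subsection{Two Consequences of the Entropy Condition}
Put $\rho(y):=\P(p(X_1)<e^{-y})$.

\begin{lem}\label{L:rare}
If \eqref{E} holds, then $y\rho(y)\to0$ as $y\to\infty$.
\end{lem}

\begin{proof}
By Lemma \ref{L:thin} there are sets $A_t$ with $\#A_t=e^{o(t)}$ and $P_t(A_t)\to1$. Let $M$ be the number of $i\le\Pi(t)$ with $p(X_i)<e^{-t}$. By the Mecke formula for the Poisson process,
\[
\E[M;S(t)\in A_t]=t\sum_{x:\,p(x)<e^{-t}}p(x)P_t(A_t-x)\le te^{-t}\,\#A_t\longrightarrow0.
\]
Hence $1-e^{-t\rho(t)}=\P(M\ge1)\to0$.
\end{proof}

The next lemma is a maximal inequality for bridges. It holds for every $p$.

\begin{lem}\label{L:bridge}
Let $1\le a\le t$ be integers, let $0<\delta\le1/4$, and suppose that $P_t(v)\ge e^{-\delta t}$. Let $\theta$ be the conditional probability, given $S(t)=v$, that
\[
P_{t-r}(v-S(r))>e^{r/2}P_t(v)\quad\text{for some integer }r\in[a,t].
\]
Then $\theta\le8\delta+40e^{-a/4}$.
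\end{lem}

\begin{proof}
Write $\Delta_i:=S(i)-S(i-1)$, and let $\E^v$ be the expectation given $S(t)=v$. Call an interval $J\subseteq\{1,\ldots,t\}$ of cardinality $r\ge a$ \emph{heavy} if
\[
P_{t-r}\Big(v-\sum_{i\in J}\Delta_i\Big)>e^{r/2}P_t(v).
\]
Under $\P$ the left side has mean $P_t(v)$. So $J$ is heavy with probability at most $e^{-r/2}$, independently for disjoint intervals. Define
\[
\Psi:=\sum_{\mathcal J}\prod_{J\in\mathcal J}e^{\#J/4},
\]
where $\mathcal J$ runs over all families of disjoint heavy intervals, including the empty family. A family is specified by choosing, for each $i\le t$, at most one interval starting at $i$. Therefore
\[
\E\Psi\le\Big(1+\sum_{r\ge a}e^{-r/4}\Big)^t\le\exp(5te^{-a/4}).
\]
Since $\E^v\Psi\le\E\Psi/P_t(v)$, Jensen's inequality gives
\begin{equation}\label{Psi}
\E^v\log\Psi\le\delta t+5te^{-a/4}.
\end{equation}

Let $G$ be the number of points at which a heavy interval starts. Choosing heavy intervals greedily from the left, we obtain a disjoint family that covers all these points. Hence $\log\Psi\ge G/4$.

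A heavy interval satisfies $e^{r/2}<1/P_t(v)\le e^{\delta t}$, so $r<t/2$. Given $S(t)=v$, the $\Delta_i$ are exchangeable. Thus each $i\le t/2+1$ starts a heavy interval with conditional probability $\theta$, and $\E^vG\ge\theta t/2$. Together with \eqref{Psi}, this proves the lemma.
\end{proof}

\subsection{Embedding in Continuous Time}
Start with one particle at $0$. Every particle lives forever, stays in place, and gives birth at rate one. A child is displaced from its parent by an independent step of law $p$. We use the following notation.
\begin{itemize}
\item $\N_t$ is the set of particles at time $t$, $N_t:=\#\N_t$, and $\F_t$ is the history up to time $t$.
\item $Y_u$ is the position of $u$. The position of its last ancestor born by time $r$ (possibly $u$ itself) is $Y_u(r)$.
\item $\zeta_t:=\sum_{u\in\N_t}\delta_{Y_u}$, $\ \eta_t:=e^{-t}\zeta_t$ and $W_t:=e^{-t}N_t$.
\end{itemize}
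The process $N_t$ is a Yule process. So $W_t$ is a martingale with $\E W_t=1$ and $\E W_t^2\le2$, and it has an almost surely positive limit \cite[Chapter III]{AN}. The branching property states that
\begin{equation}\label{branch}
\eta_t=e^{-s}\sum_{u\in\N_s}\delta_{Y_u}*\eta^u_{t-s},
\end{equation}
where, given $\F_s$, the $\eta^u$ are independent copies of $\eta$. The many-to-one formula states that for $F\ge0$,
\begin{equation}\label{m21}
\E\Big[e^{-t}\sum_{u\in\N_t}F\big((Y_u(r))_{r\le t}\big)\Big]=\E F\big((S(r))_{r\le t}\big).
\end{equation}
In particular $\E\eta_t=P_t$.

To embed the urn, regard $U_0$ and each added measure $\delta_z*p$ as a \emph{packet}. At rate one each packet samples a color $z$ from itself and creates the packet $\delta_z*p$. Let $U(t)$ be the sum of the packets at time $t$, let $K_t$ be their number, and put $\Lambda(t):=U(t)/K_t$. Then $K_t$ is a Yule process. The successive states of $U(\cdot)$ form the urn $(U_n)$, and they are independent of the jump times $\tau_n$. Both $\log K_t-t$ and $\tau_n-\ell_n$ converge almost surely.

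Suppose that the initial packet samples the colors $\xi_i$ at the times $\sigma_1<\sigma_2<\cdots$. Then
\begin{equation}\label{families}
U(t)=U_0+\sum_{i:\,\sigma_i\le t}\delta_{\xi_i}*p*\zeta^i_{t-\sigma_i},
\end{equation}
where the $\zeta^i$ are independent copies of $\zeta$.

\begin{lem}\label{L:transfer}
Let $\|\cdot\|_*$ be $\|\cdot\|$ or $\|\cdot\|_\C$. Suppose that $\|\eta_t-W_tP_t\|_*\to0$ almost surely along $t=\sqrt j$, $j\in\mathbb N$. Then $\|\Lambda_n-P_{\ell_n}\|_*\to0$ almost surely.
\end{lem}

\begin{proof}
All limits in this proof are almost sure. Since $N_{\sqrt{j+1}}/N_{\sqrt j}\to1$, the bounds \eqref{mono} and \eqref{smooth} give $\|\zeta_t/N_t-P_t\|_*\to0$ as $t\to\infty$ through the reals. By \eqref{forget}, each fixed term of the sum in \eqref{families}, normalized to mass one, is therefore at distance $o(1)$ from $P_t$.

The packets outside the first $i$ terms form a Yule process started at time $\sigma_i$. Their number, multiplied by $e^{-t}$, has a limit $\beta_i$. This limit decreases in $i$ and has mean $\E e^{-\sigma_i}=2^{-i}$, so $\beta_i\to0$. By \eqref{mono}, $\|\Lambda(t)-P_t\|_*\to0$. Take $t=\tau_n$ and use \eqref{smooth}.
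\end{proof}

\section{Proofs of the Main Results}\label{S:proofs}

\subsection{Proofs for Weak Convergence}

\begin{proof}[Proof of Theorem \ref{T:weak}]
Fix $s<t$. In \eqref{branch} put $\alpha_u:=\delta_{Y_u}*\eta^u_{t-s}$ and $w_u:=\|\alpha_u\|$. Sample independent points $V_u$ from $\alpha_u/w_u$, and let $\eps_u$ be independent random signs. Symmetrization given $\F_s$, followed by Jensen's inequality, gives
\[
\E\|\eta_t-\eta_s*P_{t-s}\|_\C\le2e^{-s}\,\E\Big\|\sum_u\eps_u\alpha_u\Big\|_\C\le2e^{-s}\,\E\Big\|\sum_u\eps_uw_u\delta_{V_u}\Big\|_\C .
\]
By Sauer's lemma, $\C$ cuts out at most $(N_s+1)^C$ subsets of the points $V_u$. By the maximal inequality for sub-Gaussian variables, the expectation over the signs is then at most $C\big(\log(N_s+1)\sum_uw_u^2\big)^{1/2}$; see \cite[Chapters 2--4]{DL} for these tools. Since $\E\sum_uw_u^2\le2e^s$, the Cauchy--Schwarz inequality yields
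\[
\E\|\eta_t-\eta_s*P_{t-s}\|_\C\le C\sqrt{1+s}\;e^{-s/2}.
\]

Let $t_j:=\sqrt j$ and $a_j:=\|\eta_{t_{j+1}}-\eta_{t_j}*P_{t_{j+1}-t_j}\|_\C$. Then $\sum_ja_j<\infty$ almost surely. Convolution does not increase $\|\cdot\|_\C$, so for $i<j$,
\[
\|\eta_{t_j}-W_{t_j}P_{t_j}\|_\C\le\sum_{l\ge i}a_l+\|\eta_{t_i}*P_{t_j-t_i}-W_{t_i}P_{t_j}\|_\C+|W_{t_j}-W_{t_i}| .
\]
For fixed $i$ the middle term tends to $0$ by \eqref{forget}. Let $j\to\infty$ and then $i\to\infty$. Lemmas \ref{L:transfer} and \ref{L:mean} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:weak}]
Take for $\C$ the closed half-spaces. Almost surely, the distribution functions of all one-dimensional projections of $\Lambda_n\circ T_n^{-1}$ and $\LB_n\circ T_n^{-1}$ differ uniformly by $o(1)$. The Cram\'er--Wold theorem gives the result.
\end{proof}

\subsection{Proofs for Total Variation}
Put $D_t:=\|\eta_t-W_tP_t\|$. We first prove convergence in mean.

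\begin{lem}\label{L:L1}
If \eqref{E} holds, then $\E D_t\to0$ as $t\to\infty$ through the integers.
\end{lem}

\begin{proof}
Fix integers $1\le a\le t$. Call $u\in\N_t$ \emph{good} if
\[
P_{t-r}(Y_u-Y_u(r))\le e^{r/2}P_t(Y_u)\quad\text{for all integers }r\in[a,t].
\]
Let $\eta':=e^{-t}\sum_{u\text{ good}}\delta_{Y_u}$ and $b_t:=\E\|\eta_t-\eta'\|$. By Lemma \ref{L:thin}, $\P(P_t(S(t))<e^{-\delta t})\to0$ for each $\delta>0$. So \eqref{m21} and Lemma \ref{L:bridge} give
\begin{equation}\label{bt}
\limsup_{t\to\infty}b_t\le40e^{-a/4}.
\end{equation}

For integers $s\in[a,t]$ write
\[
M_s:=\E[\eta'\mid\F_s]=e^{-s}\sum_{u\in\N_s}h_{s,u}.
\]
Here $e^{t-s}h_{s,u}(v)$ is the conditional expected number of good particles at $v$ in the family started by $u$ at time $s$. It depends only on the ancestral path of $u$. We have $h_{s,u}(v)\le P_{t-s}(v-Y_u)$, and $h_{s,u}(v)=0$ unless $P_{t-s}(v-Y_u)\le e^{s/2}P_t(v)$.

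Consider the Hilbert norm $\|f\|_{\mathbb H}^2:=\sum_vf(v)^2/P_t(v)$ on functions on the support of $P_t$. It satisfies $\|f\|\le\|f\|_{\mathbb H}$, and the two properties of $h_{s,u}$ give
\[
\|h_{s,u}\|_{\mathbb H}^2\le e^{s/2}\sum_vP_{t-s}(v-Y_u)=e^{s/2}.
\]
For $s>a$, group the terms of $M_s$ by their ancestor at time $s-1$. Given $\F_{s-1}$ the groups are independent, and their sizes are distributed as $N_1$. Hence
\[
\E\|M_s-M_{s-1}\|_{\mathbb H}^2\le e^{-2s}\,\E N_{s-1}\;\E N_1^2\;e^{s/2}\le2e\cdot e^{-s/2}.
\]
Martingale differences are orthogonal and $M_t=\eta'$, so $\E\|\eta'-M_a\|\le3e^{-a/4}$. Also $\eta_a*P_{t-a}-M_a=\E[\eta_t-\eta'\mid\F_a]$. Therefore
\[
\E\|\eta_t-\eta_a*P_{t-a}\|\le2b_t+3e^{-a/4}.
\]
Comparing total masses, the same bound holds for $\E|W_t-W_a|$. Finally $\E\|\eta_a*P_{t-a}-W_aP_t\|\to0$ by \eqref{forget}. With \eqref{bt} we obtain $\limsup_t\E D_t\le166\,e^{-a/4}$, and $a$ is arbitrary.
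\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tv}, (iii) implies (i)]
By Lemmas \ref{L:transfer} and \ref{L:mean} it suffices to show that $D_t\to0$ almost surely along $t=\sqrt j$. For large $j$ choose $s\in[4\log t,4\log t+1)$ so that $k:=t-s$ is an integer. Put $f(x):=\|\delta_x*P_k-P_t\|\le2$. By \eqref{branch},
\[
D_t\le e^{-s}\sum_{u\in\N_s}\big(D_k^u+W_k^uf(Y_u)\big),
\]
where $D^u$ and $W^u$ refer to the copy $\eta^u$. Given $\F_s$ the terms are independent and at most $4W^u_k$. So the conditional variance of the right side has mean at most $32e^{-s}\le32j^{-2}$. By the Borel--Cantelli lemma, almost surely
\[
D_t\le W_s\,\E D_k+\int f\,d\eta_s+o(1).
\]
The first term tends to $0$ by Lemma \ref{L:L1}. It remains to treat the integral.

Let $y$ be the largest power of $2$ with $y\le\frac12\log t$, so that $s\le16y+1$. Call a particle \emph{clean} if every step $x$ on its ancestral line has $p(x)\ge e^{-y}$. If $u$ is clean and its line has at most $t^{1/8}$ steps, then by \eqref{smooth}
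\[
f(Y_u)\le t^{1/8}(k\,t^{-1/2})^{-1/2}+s\,k^{-1/2}\longrightarrow0 .
\]
The particles whose lines have more than $t^{1/8}$ steps have expected $\eta_s$-mass $\P(\Pi(s)>t^{1/8})\le e^s2^{-t^{1/8}}$, which is summable in $j$. So it suffices to show that the $\eta_s$-mass of the particles that are not clean tends to $0$ almost surely.

Write $\rho=\rho(y)$. For fixed $y$, the number $N^y_r$ of clean particles at time $r$ is a Yule process of rate $1-\rho$. Put $W^y_r:=e^{-(1-\rho)r}N^y_r$. The martingale $W^y_r-W_r$ starts at $0$. It jumps by $e^{-(1-\rho)r}-e^{-r}$ at rate $(1-\rho)N^y_r$, and by $-e^{-r}$ at rate $N_r-(1-\rho)N^y_r$. Its expected total quadratic variation is therefore
\[
\int_0^\infty\big((1-\rho)e^{-(1-\rho)r}-2(1-\rho)e^{-r}+e^{-r}\big)\,dr=2\rho .
\]
By Doob's inequality, $\E\sup_r|W_r^y-W_r|^2\le8\rho(y)$. By Lemma \ref{L:rare} this is summable over powers of $2$. Hence $\sup_r|W^y_r-W_r|\to0$ almost surely along them. The same lemma gives $s\rho(y)\to0$. Thus the mass in question, $W_s-e^{-s\rho(y)}W^y_s$, tends to $0$ almost surely.
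\end{proof}

Clearly (i) implies (ii). We turn to the remaining implication.

\begin{proof}[Proof of Theorem \ref{T:tv}, (ii) implies (iii)]
By (ii) and Lemma \ref{L:mean}, $\E\|\Lambda_n-P_{\ell_n}\|\to0$. The urn is independent of its jump times and $\log K_t-t$ converges. So \eqref{smooth} gives
\begin{equation}\label{hyp}
\E\|\Lambda(t)-P_t\|\longrightarrow0 .
\end{equation}
From now on $r,s,t$ are integers. Let $X'$ be an independent step, and put
\[
q_r:=p*P_r,\qquad V_r:=X'+S(r),\qquad H_r:=-\log q_r(V_r).
\]
By Lemma \ref{L:thin} it suffices to prove that $H_t/t\to0$ in probability.

\medskip\noindent{\bf Step I: a linear bound.}
The event $\{\sigma_1\le1\}$ has probability at least $1/2$. On it, the first added packet and its progeny after time $1$ give
\[
U(t+1)\ge\delta_\xi*p*\zeta_t .
\]
Here $\xi=\xi_1$ has law $U_0$, $\zeta$ is a copy of the branching random walk, and $\sigma_1,\xi,\zeta$ are independent. Fix $L>1$ and define the random set
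\[
B:=\bigcup_{s=0}^t\ \bigcup_{u\in\N_s}\big\{v:\ q_{t-s}(v-\xi-Y_u)>Le^{2s}P_{t+1}(v)\big\}.
\]
Then $P_{t+1}(B)\le L^{-1}\sum_se^{-2s}N_s$, which has mean at most $2/L$. By \eqref{hyp}, $\E[\Lambda(t+1)(B)]\le2/L+o(1)$. Since $\E K_{t+1}^2\le2e^{2t+2}$, the Cauchy--Schwarz inequality gives
\[
\E\big[e^{-t}U(t+1)(B)\big]\le2eL^{-1/2}+o(1).
\]
For a lower bound on the left side, test each particle at time $t$ only against its own ancestors, and apply \eqref{m21}. Note that $(X'+S(t)-S(t-r))_{0\le r\le t}$ has the law of $(V_r)_{0\le r\le t}$. Taking $\xi$ independent of $V$, we get
\[
\P\big(q_{t-s}(V_{t-s})>Le^{2s}P_{t+1}(\xi+V_t)\text{ for some }s\le t\big)\le4eL^{-1/2}+o(1).
\]
Moreover $\E[P_{t+1}(\xi+V_t)/q_t(V_t)]\le1$, so $P_{t+1}(\xi+V_t)\le Lq_t(V_t)$ outside an event of probability at most $1/L$. Altogether,
\begin{equation}\label{lin}
\limsup_{t\to\infty}\P\big(H_t-H_{t-s}>2s+2\log L\text{ for some }s\le t\big)\le4eL^{-1/2}+L^{-1}.
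\end{equation}

\medskip\noindent{\bf Step II: single increments are small.}
Given $S(t)-S(t-1)=x$, the point $V_t$ has law $\alpha:=\delta_x*q_{t-1}$, and $H_t-H_{t-1}=\log(\alpha(V_t)/q_t(V_t))$. For $\eps>0$ we have $\alpha\{\alpha>e^\eps q_t\}\le\|\alpha-q_t\|/(1-e^{-\eps})$, which tends to $0$ by \eqref{forget}. Hence
\begin{equation}\label{one}
\P(H_t-H_{t-1}>\eps)\longrightarrow0\quad\text{for every }\eps>0.
\end{equation}

\medskip\noindent{\bf Step III: conclusion.}
Let $m_t:=\min_{0\le r\le t}(H_r-3r)$, and call $t$ a \emph{record} if $H_t-3t=m_t$. This means that $H_t-H_{t-s}\le3s$ for all $s\le t$. Use \eqref{lin} for $s\ge2\log L$ and \eqref{one} for the finitely many smaller $s$, and then let $L\to\infty$. This shows that $\P(t\text{ is a record})\to1$.

Fix $\eps\in(0,1)$. Let $G_t$ count the $r\in[1,t]$ such that $r-1$ is a record and $H_r-H_{r-1}\le\eps$. Then $G_t\le t$ and $\E G_t/t\to1$, so $G_t/t\to1$ in probability. At each such $r$ we have $m_r\le m_{r-1}-(3-\eps)$, and $m_r$ never increases. Therefore, when $t$ is a record,
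\[
0\le H_t=3t+m_t\le H_0+3t-(3-\eps)G_t .
\]
Divided by $t$, the right side tends to $\eps$ in probability. Since $\eps$ is arbitrary, $H_t/t\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:tails}]
That finite entropy implies \eqref{E} on an abelian group is classical \cite{KV}; here is the short argument. Write $\operatorname{Ent}$ for entropy. For a finite set $F$, separating the steps in $F$ from the others gives
\[
\E[-\log p^{*k}(S_k)]=\operatorname{Ent}(S_k)\le\#F\log(k+1)+k\operatorname{Ent}\big(X_1\mathbf 1_{\{X_1\notin F\}}\big).
\]
The last entropy tends to $0$ as $F\uparrow\Z^d$, so \eqref{E} holds.

Under \eqref{tail} there are $\eps_k\to0$ with $k\,\P(\log|X_1|>\eps_kk)\to0$. Then $\P(|S_k|\le ke^{\eps_kk})\to1$, and \eqref{E} follows from Lemma \ref{L:thin}.

Conversely, if $p(v)=O(|v|^{-\gamma})$, then $\P(\log|X_1|>y)\le\rho(\gamma y/2)$ for large $y$. So \eqref{E} implies \eqref{tail} by Lemma \ref{L:rare}.
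\end{proof}

\subsection{Proofs of the Local Limit Theorems}
For $\kappa\ge1$ let $n_j:=\lfloor\exp(j^{1/(\kappa+2)})\rfloor$. Then $\sum_j\ell_{n_j}^{-\kappa-3}<\infty$. By \eqref{mono} and \eqref{smooth}, as $n$ ranges over $[n_j,n_{j+1}]$, each of $\Lambda_n$, $\LB_n$ and $P_{\ell_n}$ moves by $O(\ell_n^{-\kappa-1})$ in total variation. This is negligible in the proofs of Theorems \ref{T:llt} and \ref{T:rate}, so there we take $n=n_j$ and write $t=\ell_n$.

\begin{proof}[Proof of Theorem \ref{T:llt}]
We may assume $\gamma\le1$. Then $\E|S(t)|^\gamma\le t\,\E|X_1|^\gamma$, so half of the mass of $P_t$ lies in a ball of radius $Ct^{1/\gamma}$. Hence $\|P_t\|_\infty\ge ct^{-\kappa}$ for $t\ge1$, where $\kappa:=d/\gamma$.

Let $m:=\lceil t^{3\kappa+3}\rceil$ and $s:=\ell_m=O(\log t)$. By \eqref{Q} and the Borel--Cantelli lemma, $\|\Lambda_n-\Lambda_m*P_{t-s}\|_\infty=o(t^{-\kappa})$ almost surely. Thus
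\[
\|\Lambda_n-P_t\|_\infty\le\|\Lambda_m-P_s\|\,\|P_{t-s}\|_\infty+o(t^{-\kappa}),
\]
and likewise for $\LB_n$. By Corollary \ref{C:tails} and Lemma \ref{L:mean}, $\|\Lambda_m-P_s\|$ and $\|\LB_m-P_s\|$ tend to $0$ almost surely.

It remains to check that $\|P_{t-s}\|_\infty=O(\|P_t\|_\infty)$. For $k\ge t-t/s$,
\[
\frac{\P(\Pi(t-s)=k)}{\P(\Pi(t)=k)}=e^s(1-s/t)^k\le e .
\]
Also $\P(\Pi(t-s)<t-t/s)\le e^{-ct/s^2}=o(t^{-\kappa})$. So $\|P_{t-s}\|_\infty\le e\|P_t\|_\infty+o(t^{-\kappa})$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:llt}]
The law $P_1$ has mean $\mu$ and covariance $\varSigma$. It charges $0$ and its support generates $\Z^d$. The classical local limit theorem \cite[Theorem 22.1]{BhRa} therefore gives $\|P_t-g_t\|_\infty=o(t^{-d/2})$ for integer $t$. This extends to real $t$: with $k=\lfloor t/2\rfloor$, \eqref{smooth} gives
\[
\|P_t-P_{\lfloor t\rfloor}\|_\infty\le\|P_{t-k}-P_{\lfloor t\rfloor-k}\|\,\|P_k\|_\infty=O(t^{-(d+1)/2}).
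\]
Theorem \ref{T:llt} now gives the uniform statement. The summed statement follows by summing over the ball of radius $L\sqrt{\log n}$ around $\mu\log n$ and letting $L\to\infty$. In the same way $\|P_t-g_t\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rate}]
By the representation in Lemma \ref{L:mean}, $\E|Z_k|^2=O(1+\ell_k^2)$. By \eqref{rec}, $\Xi_k$ is a martingale with increments $\big(Z_{k-1}-\sum_vv\Lambda_{k-1}(v)\big)/(k+1)$, so it is bounded in $L^2$. The increments cannot all vanish, because by Corollary \ref{C:llt} the measure $\Lambda_k$ is eventually not a point mass. Hence $\Xi$ exists and $\E|\Xi|^2>0$. Markov's inequality along powers of $2$ and the monotonicity of $U_m$ also give
\begin{equation}\label{second}
\sum_v|v|^2\Lambda_m(v)=O(\ell_m^4)\quad\text{almost surely.}
\end{equation}

Take $\kappa=1$, $m:=\lceil t^{4d+12}\rceil$ and $r:=t-\ell_m\sim t$. Let $A$ be the ball of radius $t^4$ in $\Z^d$. By \eqref{Q},
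\[
\E\|\Lambda_n-\Lambda_m*Q_{m,n}\|\le(\#A/m)^{1/2}+2\LB_n(A^c)=O(t^{-6}).
\]
By the Borel--Cantelli lemma and Lemma \ref{L:mean}, almost surely
\begin{equation}\label{reduce}
\|\Lambda_n-\LB_n\|=\|(\Lambda_m-\LB_m)*P_r\|+o(t^{-1/2}).
\end{equation}

For $w\in\R^d$ put $\partial_w:=\sum_iw_i(\delta_{e_i}-\delta_0)$, where the $e_i$ are the unit vectors. The proof of Lemma \ref{L:smooth} shows that $\|\partial_w*P_r\|\le C|w|r^{-1/2}$. Writing $P_r=P_{r/2}*P_{r/2}$, we get $\|\partial_{e_i}*\partial_{e_l}*P_r\|\le C/r$. Telescoping along a shortest lattice path from $0$ to $x$ then gives
\begin{equation}\label{taylor}
\|\delta_x*P_r-P_r-\partial_x*P_r\|\le C|x|^2/r,\qquad x\in\Z^d .
\end{equation}
Integrate this against $\Lambda_m-\LB_m$, which has total mass zero. Using \eqref{second}, \eqref{reduce} and $\Xi_m\to\Xi$, we obtain
\[
\|\Lambda_n-\LB_n\|=\|\partial_\Xi*P_r\|+o(t^{-1/2})\quad\text{almost surely.}
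\]

Finally fix $w\in\R^d$ and $\eps>0$, and take $x=\eps\sqrt r\,w+O(1)$ in \eqref{taylor}. It follows that $\eps\sqrt r\,\|\partial_w*P_r\|$ differs from $\|\delta_x*P_r-P_r\|$ by at most $C\eps^2|w|^2+o(1)$. Since $\|P_r-g_r\|\to0$, the latter norm converges to
\[
\int|g_1(z-\eps w)-g_1(z)|\,dz=\eps\sqrt{2/\pi}\;|w\varSigma^{-1/2}|+o(\eps).
\]
Letting $\eps\to0$ gives $\sqrt r\,\|\partial_w*P_r\|\to\sqrt{2/\pi}\,|w\varSigma^{-1/2}|$ for every $w$. Taking $w=\Xi$ completes the proof.
\end{proof}

\section{Urns with Colors Indexed by Other Groups}\label{S:other}

The proofs of Theorems \ref{T:weak} and \ref{T:tv} use only that the colors form a countable abelian group generated by the support of $p$. So they also prove the following theorem, which covers the triangular lattice and the other color sets of \cite{BT}.

\begin{theorem}
Theorems \ref{T:weak} and \ref{T:tv} hold with $\Z^d$ replaced by any countable abelian group generated by the support of $p$.
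\end{theorem}

Commutativity is used, for example in the exchangeability step of Lemma \ref{L:bridge}, and we make no claim for other groups.

The urn is defined in the same way when $p$ and $U_0$ are Borel probability measures on $\R^d$. This is the color space of \cite{Ja,BR}.

\begin{theorem}
Let $U_0$ and $p$ be probability measures on $\R^d$, with $p$ not carried by a proper linear subspace. Fix $k\ge1$, and let $\C$ consist of the intersections of at most $k$ closed half-spaces. Then $\|\Lambda_n-P_{\ell_n}\|_\C\to0$ almost surely, and Theorem \ref{T:weak} and Corollary \ref{C:weak} hold.
\end{theorem}

\begin{proof}
The class $\C$ is translation invariant and has finite VC dimension. Its members are pointwise limits of members with rational parameters, so the suprema are measurable. The second bound in \eqref{smooth} is unchanged. Hence the proofs of Lemma \ref{L:transfer} and Theorem \ref{T:weak} give the first assertion, once we know \eqref{forget} in the norm $\|\cdot\|_\C$. By dominated convergence it is enough to show that $\|\delta_x*P_t-P_t\|_\C\to0$ for each $x$.

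For $A\in\C$, the symmetric difference of $A$ and $A-x$ lies in $k$ slabs of width $|x|$. Choose $\lambda\ge|x|$ so large that $\E[\langle w,X_1\rangle^2;|X_1|\le\lambda]\ge c>0$ for all unit vectors $w$. For $|\theta|\le1/\lambda$,
\[
|\E e^{i\theta\langle w,S(t)\rangle}|=\exp\big(-t\,\E[1-\cos(\theta\langle w,X_1\rangle)]\big)\le e^{-ct\theta^2/3}.
\]
Esseen's inequality \cite{Es} states that $\sup_z\P(z\le Y\le z+\lambda)\le C\lambda\int_{-1/\lambda}^{1/\lambda}|\E e^{i\theta Y}|\,d\theta$ for every real random variable $Y$. So each slab has $P_t$-measure $O(t^{-1/2})$, uniformly in its position and direction.

This proves the first assertion. Taking expectations gives $\|\LB_n-P_{\ell_n}\|_\C\to0$, and the other assertions follow as before.
\end{proof}

\section*{Appendix}
Call a family $(\nu_t)$ of probability measures on a countable set \emph{thin} if there are sets $A_t$ with $\#A_t=e^{o(t)}$ and $\nu_t(A_t)\to1$ as $t\to\infty$.

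\begin{lem}\label{L:thin}
\begin{enumerate}
\item[(a)] Let $V_t$ have law $\nu_t$. The family is thin if and only if $t^{-1}\log\nu_t(V_t)\to0$ in probability. In particular, \eqref{E} says that $(p^{*k})$ is thin.
\item[(b)] If \eqref{E} holds, then $(P_t)_{t\ge0}$ is thin.
\item[(c)] If $(p*P_k)_{k\in\mathbb N}$ is thin, then \eqref{E} holds.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If the family is thin, then $\P(\nu_t(V_t)<e^{-\eps t})\le\nu_t(A_t^c)+e^{-\eps t}\#A_t\to0$. Conversely, take $A_t=\{v:\nu_t(v)\ge e^{-\eps_tt}\}$ with $\eps_t\to0$ slowly enough.

(b) If the sets $A_k$ serve for $p^{*k}$, then the sets $\bigcup_{k\le2t}A_k$ serve for $P_t$.

(c) Let the sets $A_k$ serve for $p*P_k$, and let $X'$ be an independent step. The event $\{\Pi(2k)\ge k\}$ has probability tending to one. On it $X'+S(2k)=S_k+V$, where $V:=X'+\sum_{k<i\le\Pi(2k)}X_i$ is independent of $S_k$. Hence $\P(S_k+V\in A_{2k})\to1$. So there are points $x_k$ with $\P(S_k\in A_{2k}-x_k)\to1$.
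\end{proof}

\end{document}
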